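# Automorphisms and cancellation for Artin–Schelter regular algebras of dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a three-dimensional Artin–Schelter regular algebra with a nonzero locally nilpotent derivation is an Ore extension. From this we obtain the complete list of three-dimensional PI algebras that have a non-graded automorphism, and we prove that every three-dimensional algebra outside the list is cancellative. The method needs no discriminant, and it also applies to the four-dimensional Sklyanin algebras.

## 0. Introduction

Discriminants are the main tool for computing automorphism groups and proving cancellation for algebras that are finite over their centers [CPWZ1, CPWZ2, BZ]. With the reflexive hull discriminant, Chan, Gaddis, Won and Zhang [CGWZ] made this tool effective for algebras that are not free over their centers.

Discriminants detect the non-Azumaya locus, and this locus can be too small to help. A three-dimensional Sklyanin algebra of PI degree prime to 3 is Azumaya away from one point [WWY1], so its reflexive hull discriminant is 1. Tang, Venegas Ramírez and Zhang [TVZ] proved cancellation for the non-PI Artin–Schelter (AS) regular algebras of dimension three and left the PI case open. Here we treat all three-dimensional algebras by one argument, which does not use their geometric classification.

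The base field $\Bbbk$ is algebraically closed of characteristic zero. Three-dimensional AS regular algebras are assumed to be generated in degree one.

**Definition 0.1.** An algebra $A$ is *rigid* if it has no nonzero locally nilpotent derivation (LND). It is *cancellative* if $A[t]\cong B[s]$ implies $A\cong B$. A three-dimensional AS regular algebra is an *Ore extension* if it equals $R[z;\sigma,\delta]$, where $\deg z=1$ and $R$ is a graded subalgebra that is AS regular of dimension two. The generators of $R$ may have degrees $1,1$ or $1,2$.

**Theorem 0.2** (Theorem 2.2, Corollary 2.3). *Let $A$ be a three-dimensional AS regular algebra that is not an Ore extension. Then $A$ is rigid, every automorphism of $A$ is graded, and $A$ is cancellative. This applies whenever the point scheme of $A$ is a smooth curve.*

In the PI case we can say exactly which algebras are not rigid.

**Definition 0.3.** Let $a\in\{1,2\}$ and $m=2/a$, and let $q,\alpha,\beta$ be roots of unity. Consider the algebra on $x,y,z$, of degrees $1,a,1$, with relations
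$$yx=qxy,\qquad zx=\alpha xz+b_1y^{m},\qquad zy=\beta yz+b_2x^{a+1}.$$
We distinguish three types.

- **(T)** $a=1$ and $b_1=b_2=0$.
- **(G)** $b_1=1$, $b_2=0$, $\beta=q$ and $\alpha\ne q^m$.
- **(N)** $b_1=b_2=1$, $\beta=q=\alpha^{-1}$ and $q^{a+2}\neq1$.

Such an algebra is *exceptional* if one of $q,\alpha,\beta$ generates the group $\langle q,\alpha,\beta\rangle$.

Type (T) consists of skew polynomial rings. Type (G) consists of generalized Weyl algebras, including down-up algebras. Every algebra of type (N) is exceptional.

**Theorem 0.4** (Theorem 3.2). *For a three-dimensional PI AS regular algebra $A$, the following are equivalent.*

1. *$A$ has a non-graded automorphism.*
2. *$A$ is not rigid.*
3. *$A$ is isomorphic to an exceptional algebra.*

For skew polynomial rings this is [CPWZ2, Theorem 3.1]. By that theorem, an algebra in Definition 0.3 is exceptional exactly when the discriminant of the skew polynomial ring with parameters $q,\alpha,\beta$ is not dominating. Exceptional algebras can have automorphisms that are not even stably tame [Proposition 5.1].

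**Theorem 0.5** (Theorem 5.2, Corollary 5.3).

1. *A three-dimensional AS regular algebra that is not exceptional is cancellative.*
2. *A connected graded prime algebra whose center has GK dimension at most one is cancellative.*

Part (2) is the connected graded case of [TVZ, Conjecture 0.4(1)]. It removes the homological hypotheses from [TVZ, Theorem 0.3].

**Theorem 0.6** (Theorem 4.2). *Every four-dimensional Sklyanin algebra, PI or not, is rigid and cancellative, and all its automorphisms are graded.*

The idea is as follows. The top coefficients of the orbits of a homogeneous LND define a graded quotient $A/P$ that is a domain. The ideal $P$ cannot be principal, and it must be separated in a suitable sense. In dimension three, these two facts force the relations of an Ore extension.

Degenerating an LND by a filtration is a method of Kaliman and Makar-Limanov [KML]. Its use on automorphisms in Lemma 1.3 follows [FZ, AG]. Leading forms and valuations were applied to Poisson analogues of elliptic algebras in [MTU, HTWZ]. Automorphisms of some non-PI regular algebras were computed in [LMZ].

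**Remark 0.7.** We do not settle cancellation for the exceptional algebras. They include $\Bbbk[x,y,z]$ and the algebra $\Bbbk_q[x_1,x_2,x_3]$ of [TVZ, Question 0.8]. Theorem 0.5 reduces the three-dimensional problem to this explicit list.

Section 1 constructs the ideal $P$. Sections 2, 3 and 4 prove Theorems 0.2, 0.4 and 0.6, respectively. Section 5 contains the applications.

## 1. Leading forms of locally nilpotent derivations

**Hypothesis 1.1.** $A$ is a connected graded domain, finitely generated in degree one, with $2<\operatorname{GKdim}A<\infty$.

We assume this throughout the section. We first recall a classical lemma of Hopf.

**Lemma 1.2.** *If $U,V$ are nonzero finite-dimensional subspaces of a domain, then $\dim UV\geq\dim U+\dim V-1$.*

*Proof.* Multiplication defines a morphism $\mathbb P(U)\times\mathbb P(V)\to\mathbb P(UV)$. It pulls $\mathcal O(1)$ back to an ample line bundle, so it is finite. ∎

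**Lemma 1.3.** *If $A$ has no nonzero homogeneous LND, then $A$ is rigid, every automorphism of $A$ is graded, and $A$ is cancellative.*

*Proof.* The top homogeneous component of an LND is an LND, so $A$ is rigid. It is then cancellative by [BZ, Theorem 3.6].

Let $\theta\in\operatorname{Aut}(A)$, let $E$ be the Euler derivation, and put $E'=\theta^{-1}E\theta$. Since $E'$ is locally finite, its top component is an LND if it has positive degree. Components of negative degree are always LNDs. Hence $E'$ is homogeneous of degree zero.

So $A_1$ has a basis of eigenvectors $u_i$ of $E'$, and each $\theta(u_i)$ is homogeneous of positive degree. These elements generate $A$, and there are $\dim A_1$ of them. Therefore they all have degree one. ∎

Now fix a nonzero LND $\partial$, homogeneous of degree $e$, with kernel $K$. For $f\neq0$ put
$$\mathrm d(f)=\max\{j\mid\partial^jf\ne0\}.$$
The Leibniz rule gives $\mathrm d(fg)=\mathrm d(f)+\mathrm d(g)$. In particular, every factor of a nonzero element of $K$ lies in $K$, and $\partial f\in Af$ implies $\partial f=0$.

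The associated graded ring $\operatorname{gr}A$ for $\mathrm d$ is a bigraded domain, and its part of $\mathrm d$-degree zero is $K$. We write $\bar f$ for the leading form of $f$.

Let $\mu\geq1$ be the maximum of $\mathrm d$ on $A_1$, so that $\mathrm d\le\mu n$ on $A_n$. Define
$$\phi(f)=\frac{\partial^{\mu n}f}{(\mu n)!}\quad(f\in A_n),\qquad P=\bigoplus_n\ker(\phi|_{A_n}).$$
Thus $P_n$ consists of the elements of $A_n$ with $\mathrm d<\mu n$.

**Lemma 1.4.**

1. *The map $\phi$ is multiplicative, $P$ is an ideal containing $K_{\geq1}$, and $A/P$ is a domain with $(A/P)_1\neq0$.*
2. *We have $\dim A_n\le\sum_{j=0}^{\mu n}\dim K_{n+je}$. In particular, $\dim K_n$ is unbounded and $P\neq0$.*
3. *The ideal $P$ is not generated by a homogeneous normal element.*

*Proof.* (1) Let $f\in A_n$ and $g\in A_{n'}$. The only term that can survive in the Leibniz expansion of $\partial^{\mu(n+n')}(fg)$ is the one containing $\partial^{\mu n}f\cdot\partial^{\mu n'}g$. So $\phi(fg)=\phi(f)\phi(g)$, and the other assertions follow.

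(2) The map $\partial^j$ embeds $\{f\in A_n\mid \mathrm d(f)\le j\}/\{f\in A_n\mid \mathrm d(f)<j\}$ in $K_{n+je}$. If $\dim K_n$ were bounded, then $\dim A_n=O(n)$, contrary to Hypothesis 1.1.

(3) Suppose $P=\omega A$. Write a nonzero homogeneous element of $K$ as $\omega^jf$ with $f\notin P$. Then $f\in K$, so $f$ is a scalar by (1). Hence $K\subseteq\Bbbk[\omega]$, which contradicts (2). ∎

Suppose now that $P_1$ has codimension one in $A_1$, and choose $z\in A_1\setminus P_1$. Then $A/P=\Bbbk[z]$.

Let $A'$ be the subalgebra of the graded quotient ring generated by $A$ and $z^{-1}$. Let $P'$ be the ideal of $A'$ generated by $P_1$, and let $M$ be the degree one part of $P'/P'^2$. Conjugation $\xi(f)=zfz^{-1}$ makes $M$ a $\Bbbk[\xi^{\pm1}]$-module, generated by the image of $P_1$.

**Lemma 1.5.** *In this situation, $\dim M\geq2$.*

*Proof.* Extend $\mathrm d$ to fractions, and put $v(f)=\mu n-\mathrm d(f)$ for $f$ homogeneous of degree $n$. Then $v(z^{\pm1})=0$ and $v\geq1$ on $P_1$. So $v\geq j$ on the homogeneous elements of $P'^j$. Since $v\le\mu n$ on $A_n\setminus\{0\}$, we obtain
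$$A_n\cap P'^{\,\mu n+1}=0.$$

Suppose that $M$ is spanned by one element $u$. Then $P'^j/P'^{j+1}$ is spanned by the elements $z^iu^j$ with $i\in\mathbb Z$, so it has dimension at most one in each degree. Hence $\dim A_n\le\mu n+1$, contrary to Hypothesis 1.1. ∎

## 2. Proof of Theorem 0.2

In this section $A$ is a three-dimensional AS regular algebra. By [AS, ATV1, ATV2, Le], it is a noetherian, Auslander regular, Cohen–Macaulay domain of GK dimension three. It is a maximal order by [St]. There are two cases.

- *Quadratic:* three generators, three quadratic relations, and Hilbert series $(1-t)^{-3}$.
- *Cubic:* two generators, two cubic relations, and Hilbert series $(1-t)^{-2}(1-t^2)^{-1}$.

The next lemma is of a familiar kind. We include a proof for completeness.

**Lemma 2.1.** *Let $P$ be a graded ideal such that $A/P$ is a domain of GK dimension two. Then $P$ is generated by a homogeneous normal element.*

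*Proof.* Every nonzero one-sided ideal of $A/P$ has GK dimension two, whereas $P^{**}/P\subseteq A/P$ has GK dimension at most one. So $P$ is reflexive on both sides. Being a second syzygy, it has projective dimension at most one and depth at least two on both sides, and $\operatorname{Ext}^1_A(P,A)$ is finite-dimensional.

Let $0\to F_1\to F_0\to P\to0$ be the minimal graded resolution of $P_A$. Since $A$ is a maximal order, $\operatorname{End}(P_A)=A$. We get an exact sequence of left modules
$$0\to A\to\operatorname{Hom}_A(F_0,P)\to\operatorname{Hom}_A(F_1,P)\to P\otimes_A\operatorname{Ext}^1_A(P,A)\to0.$$
The first term has depth three and the next two have depth at least two. So the last term has zero socle. It is finite-dimensional, hence zero.

By Nakayama's lemma, $F_1=0$. Thus $P=\omega A$, where $\omega$ spans the lowest component of $P$. By symmetry, $P=A\omega$. ∎

**Theorem 2.2.** *If $A$ has a nonzero homogeneous LND, then $A$ is an Ore extension $R[z;\sigma,\delta]$. In the quadratic case, $R$ can be taken to be generated by $P_1$.*

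*Proof.* Use the notation of Section 1. Since $P\ne0$, we have $\operatorname{GKdim}A/P\le2$. If $\dim(A/P)_1\geq2$, then Lemma 1.2 gives $\operatorname{GKdim}A/P=2$. This is impossible by Lemmas 2.1 and 1.4(3).

So $A/P=\Bbbk[z]$, and Lemma 1.5 applies. Note that no defining relation involves a pure power of $z$.

**Case 1: $A$ is quadratic.** Each relation has the form
$$zu-u'z+f,\qquad u,u'\in P_1,\quad f\in P_1\otimes P_1.$$
It gives $\xi u=u'$ in $M$. Let $L\subseteq P_1\oplus P_1$ be the space of all pairs $(u,u')$ that occur.

Suppose that $L$ contains $(u,0)$ or $(0,u)$ with $u\neq0$. Then $u=0$ in $M$. Complete $u$ to a basis $u,x$ of $P_1$. An element of $L$ outside $\Bbbk u\oplus\Bbbk u$ would give a nonzero equation $(c\xi-c')x=0$, and then $\dim M\le1$. So $L\subseteq\Bbbk u\oplus\Bbbk u$. But then $A/(u)$ maps onto $\Bbbk\langle x,z\rangle/(x^2)$, which has exponential growth. This is a contradiction.

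Both projections $L\to P_1$ are therefore injective, and $\dim L\le2$. By Lemma 1.2 we have $\dim P_1P_1\geq3$, so the relations lying in $P_1\otimes P_1$ form a space of dimension at most one. Hence $\dim L=2$, and $L$ is the graph of some $\sigma\in GL(P_1)$. Moreover, there is a nonzero relation $r\in P_1\otimes P_1$. It has rank two because $A$ is a domain.

Let $R$ be the subalgebra generated by $P_1$. It is a quotient of the AS regular algebra $\Bbbk\langle P_1\rangle/(r)$, whose Hilbert series is $(1-t)^{-2}$. The other two relations give $zR\subseteq Rz+R$, so $A=\sum_iRz^i$. Comparing Hilbert series shows that $R=\Bbbk\langle P_1\rangle/(r)$ and that the sum is direct. Thus $A=R[z;\sigma,\delta]$.

**Case 2: $A$ is cubic.** Write $P_1=\Bbbk x$, so that $\mathrm d(x)<\mathrm d(z)$. The part of a relation that is linear in $x$ has the form
$$c_2z^2x+c_1zxz+c_0xz^2.$$
It gives $(c_2\xi^2+c_1\xi+c_0)x=0$ in $M$. Since $\dim M\geq2$, every nonzero linear part has $c_0c_2\neq0$. So the linear parts span a space of dimension at most one, and there is a nonzero relation
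$$r=e_2zx^2+e_1xzx+e_0x^2z+\epsilon x^3.$$
The domain $A$ has no quadratic relations, so no nonzero cubic relation is divisible by $x$ on either side. It follows that $e_0e_2\neq0$ and that $r$ is unique up to a scalar. A second relation $r'$ therefore has a nonzero linear part, with $c_0c_2\ne0$.

We claim that $\bar z\bar x$ and $\bar x\bar z$ are linearly dependent in $\operatorname{gr}A$. Suppose they are not. By Lemma 1.2, the words with $i$ letters $\bar x$ and $j$ letters $\bar z$ span a space of dimension at least $\min(i,j)+1$. For fixed $i+j=n$, these spaces have different $\mathrm d$-degrees, and
$$\sum_{i+j=n}(\min(i,j)+1)=\dim A_n.$$
So $\bar x$ and $\bar z$ generate $\operatorname{gr}A$. Then $K\subseteq\Bbbk[\bar x]$, contrary to Lemma 1.4(2). This proves the claim.

Thus $\bar z\bar x=\lambda\bar x\bar z$ for some $\lambda\neq0$. Taking leading forms in $r$ and $r'$ gives
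$$e_2\lambda^2+e_1\lambda+e_0=0=c_2\lambda^2+c_1\lambda+c_0.$$
Put $y=zx-\lambda xz$, $q=e_0/(e_2\lambda)$ and $\lambda'=c_0/(c_2\lambda)$. The two relations become
$$yx=qxy+\epsilon'x^3,\qquad zy=(\lambda'y+\gamma_1x^2)z+\gamma_2xy+\gamma_3x^3$$
for suitable scalars $\epsilon',\gamma_1,\gamma_2,\gamma_3$.

The monomials $x^iy^jz^l$ therefore span $A$. By the Hilbert series, they form a basis. So $A=R[z;\sigma,\delta]$, where $R$ is generated by $x$ and $y$, and $\sigma(x)=\lambda x$, $\sigma(y)=\lambda'y+\gamma_1x^2$. Since $q\lambda\lambda'\ne0$, the algebra $R$ is AS regular and $\sigma$ is an automorphism. ∎

**Corollary 2.3.** *If $A$ is not an Ore extension, then $A$ is rigid and cancellative, and all its automorphisms are graded. This holds if the point scheme of $A$ is a smooth curve.*

*Proof.* The first assertion follows from Theorem 2.2 and Lemma 1.3.

For the second, let $A$ be an Ore extension. Write its relations as a square matrix times the column of generators. The point scheme is defined by the determinant of this matrix, in $\mathbb P^2$ or in $\mathbb P^1\times\mathbb P^1$ [ATV1].

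Consider the point at which every generator except $z$ vanishes. The row of the relation of $R$ and the column of $z$ both vanish there, and their common entry vanishes to order at least two. So the determinant vanishes there to order at least two, and it does not define a smooth curve. ∎

## 3. The PI case

We first put the PI Ore extensions into normal form. Write $\Bbbk_q[x,y]$ for the algebra with relation $yx=qxy$.

**Lemma 3.1.** *Let $A=R[z;\sigma,\delta]$ be a three-dimensional PI AS regular algebra, with $R=\Bbbk_q[x,y]$, $\deg y=a$, $\sigma(x)=\alpha x$ and $\sigma(y)=\beta y$. After a change of generators, $A$ is of type (T), (G) or (N). Moreover,*
$$z=w+c_1x^{-1}y^m+c_2y^{-1}x^{a+1},\tag{E3.1.1}$$
*where $wx=\alpha xw$, $wy=\beta yw$, and $c_i\neq0$ exactly when $b_i\neq0$.*

*Proof.* Since $R$ is PI, $q$ is a root of unity. Extend $\sigma$ and $\delta$ to the quantum torus $T=R[x^{-1},y^{-1}]$. Decompose $\delta=\sum_u\delta_u$ according to the $\mathbb Z^2$-grading. Here $u$ runs over the Laurent monomials of degree one, and each $\delta_u$ is a $\sigma$-derivation preserving $R$.

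For a Laurent monomial $r$, write
$$\delta_u(r)=\lambda_u(r)\,ur,\qquad\sigma(r)u=\chi_u(r)\,ur.$$
Then $\chi_u$ is a character of $\mathbb Z^2$, and $\lambda_u(rr')=\lambda_u(r)+\chi_u(r)\lambda_u(r')$.

If $\chi_u\neq1$, comparing $rr'$ with $r'r$ gives $\lambda_u=c_u(1-\chi_u)$ for a scalar $c_u$. That is, $\delta_u(r)=c_u(ur-\sigma(r)u)$. Put
$$w=z-\sum_{\chi_u\neq1}c_uu.$$

If $\chi_u=1$, then $\lambda_u$ is additive. Suppose that $\chi_{u_0}=1$ and $\lambda_{u_0}\neq0$ for some $u_0$. Then
$$[u_0^{-1}w,r]=\sum_{\chi_u=1}\lambda_u(r)\,u_0^{-1}u\,r,$$
and each $u_0^{-1}u$ in this sum is central in $T$. The exponents of the central monomials have finite index in $\mathbb Z^2$. So $u_0^{-1}w$ induces a nonzero derivation of the center of $T$. In characteristic zero this is impossible inside the PI quotient division ring of $A$.

Therefore $wr=\sigma(r)w$ for all $r$. In particular, $\alpha$ and $\beta$ are roots of unity.

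The terms $c_uu$ with $u\in R$ can be absorbed into $z$. Since $\delta_u(R)\subseteq R$, only two other terms can occur.

- The term $u=x^{-1}y^m$ requires $\delta_u(y)=0$. So $\chi_u(y)=1\neq\chi_u(x)$, which means $\beta=q$ and $\alpha\neq q^m$.
- The term $u=y^{-1}x^{a+1}$ requires $\delta_u(x)=0$. This means $\alpha=q^{-1}$ and $\beta\neq q^{-a-1}$.

These terms contribute nonzero multiples of $y^m$ to $\delta(x)$ and of $x^{a+1}$ to $\delta(y)$, respectively. If $a=2$, the first term must occur, because $A$ is generated in degree one. If $a=1$, we may interchange $x$ and $y$. Rescaling the generators now gives one of the three types. ∎

Conversely, (E3.1.1) realizes every algebra in Definition 0.3 as an Ore extension inside a PI quantum torus. So all these algebras are PI and AS regular.

**Theorem 3.2.** *For a three-dimensional PI AS regular algebra $A$, the following are equivalent.*

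1. *$A$ has a non-graded automorphism.*
2. *$A$ is not rigid.*
3. *$A$ is isomorphic to an exceptional algebra.*

*Proof.* (1) ⇒ (2). This follows from Lemma 1.3.

(2) ⇒ (3). Choose a nonzero homogeneous LND $\partial$, and write $A=R[z;\sigma,\delta]$ as in Theorem 2.2. The Jordan relations $yx-xy=x^{a+1}$ do not define PI algebras. So $R=\Bbbk_q[x,y]$ for suitable $x,y$.

If $q=1$, then $\sigma$ has finite order, because $R[z;\sigma]$ is PI as an associated graded ring of $A$. Hence we may take $\sigma$ to be diagonal. If $q\neq1$, then $\sigma$ is diagonal unless $a=1$, $q=-1$, and $\sigma$ interchanges $\Bbbk x$ and $\Bbbk y$.

We exclude this last case. Both $\mathrm d(x)$ and $\mathrm d(y)$ are less than $\mathrm d(z)=\mu$. Comparing top terms in the relations for $zx$ and $zy$ shows that $\mathrm d(x)=\mathrm d(y)=:c$. The forms $\bar x,\bar y$ anticommute, so they are linearly independent. By Lemma 1.2, every nonzero element of $R_n$ has $\mathrm d$-degree $nc$.

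The summands of $A_n=\bigoplus_jR_{n-j}z^j$ thus have distinct $\mathrm d$-degrees. Since $K\neq\Bbbk$, we get $c=0$ and $K=R$. Now apply $\partial^\mu$ to $zx^2=\sigma(x^2)z+\delta(x^2)$. This gives $hx^2=\sigma(x^2)h$, where $h=\partial^\mu z$ is a nonzero element of $R$. As $x^2$ is central in $R$, we get $x^2=\sigma(x^2)\in\Bbbk y^2$, which is false.

By Lemma 3.1, $A$ is of type (T), (G) or (N). Filtering by the degree in $z$, we obtain a nonzero LND of the skew polynomial ring $S=R[z;\sigma]$. Passing to an extreme component, we may take it to be $\mathbb Z^3$-homogeneous.

An LND sends no variable to a nonzero multiple of itself. So this one kills two variables and sends the third to a nonzero monomial in those two. Say the third variable is $z$. The monomial must commute with $x$ and $y$ by the same rules as $z$, which forces $\alpha,\beta\in\langle q\rangle$. The other two cases are symmetric. Hence $A$ is exceptional.

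(3) ⇒ (1). It suffices to find a nonzero LND of positive degree, since its exponential is not graded.

Suppose first that $\alpha,\beta\in\langle q\rangle$. Then some monomial $h\in R$ of degree greater than one satisfies $hr=\sigma(r)h$ for all $r\in R$. Set $\partial(R)=0$ and $\partial z=h$. This covers type (N) and, after permuting the variables, type (T).

It remains to treat type (G) with $q\in\langle\alpha\rangle$. The skew polynomial ring on $x,y,w$ has an LND with
$$\partial x=\partial w=0,\qquad\partial y=x^iw^j.$$
After multiplying by a central power of $x$, we may assume $i>j+2$. Extend $\partial$ to the localization at $x$, which contains $A$.

By (E3.1.1), $xw=xz-c_1y^m$ lies in $A$. So $x^{i-1}w^j\in A$. It follows that $\partial y$ and $\partial z=c_1x^{-1}\partial(y^m)$ lie in $A$. Thus $\partial$ restricts to the required LND. ∎

## 4. Four-dimensional Sklyanin algebras

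**Definition 4.1.** A *four-dimensional Sklyanin algebra* $S$ has generators $x_0,\dots,x_3$ and relations
$$x_0x_i-x_ix_0=\alpha_i(x_jx_l+x_lx_j),\qquad x_0x_i+x_ix_0=x_jx_l-x_lx_j,$$
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. Here $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$ and $\alpha_i\notin\{0,\pm1\}$. As usual, the order of the associated translation $\sigma$ of the elliptic curve $E$ is assumed not to divide 4.

We use the following facts from [SS, LS, ST]. They are collected in [WWY2, Section 2].

- $S$ is a noetherian AS regular domain with Hilbert series $(1-t)^{-4}$. It is a maximal order [St], so its center $Z$ is normal.
- There is a central regular sequence $g_1,g_2\in S_2$ such that $B=S/(g_1,g_2)$ is the twisted homogeneous coordinate ring $B(E,\mathcal L,\sigma)$.
- Apart from four exceptions, the point modules of $S$ are the point modules of $B$.
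- If $|\sigma|=\infty$, then $Z=\Bbbk[g_1,g_2]$. If $|\sigma|<\infty$, then $S$ is finite over $Z$, and both $S$ and $B$ have PI degree $|\sigma|$.

**Theorem 4.2.** *The algebra $S$ is rigid and cancellative, and every automorphism of $S$ is graded.*

*Proof.* By Lemma 1.3, it suffices to exclude a nonzero homogeneous LND $\partial$. Use the notation of Section 1, and put $\mathfrak p=P\cap Z$. By Lemma 1.4, the GK dimension of $S/P$ is 1, 2 or 3.

**Case 1: GK dimension one.** By Lemma 1.2, $S/P$ is a polynomial ring in one variable. For $\{i,j,l,n\}=\{0,1,2,3\}$, the relations express $x_ix_j$ as a combination of $x_lx_n$ and $x_nx_l$. Hence
$$\mathrm d(x_i)+\mathrm d(x_j)=\mathrm d(x_l)+\mathrm d(x_n).$$
So all $\mathrm d(x_i)$ equal $\mu$, and no $x_i$ lies in $P$. But $x_0x_1=0$ in every commutative quotient of $S$. This is a contradiction.

**Case 2: GK dimension three.** Suppose $|\sigma|=\infty$. The kernel of $\partial$ on $\Bbbk[g_1,g_2]$ contains a nonzero binary form, and hence a linear factor $g$ of it. Then $g\in P$. Since $S/(g)$ is a domain of GK dimension three, $P=gS$. This contradicts Lemma 1.4(3).

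Suppose $|\sigma|<\infty$. Then $\mathfrak p$ has height one. The module $S/\mathfrak pS$ has rank zero and a finite free resolution over $S$. So its divisor class as a $Z$-module is trivial. That class is a nonzero multiple of $[\mathfrak p]$. Hence some symbolic power $\mathfrak p^{(N)}$ equals $\omega Z$, with $\omega$ homogeneous.

Let $f\in K\cap Z$ be nonzero and homogeneous, and write $f^N=\omega^jf'$ with $f'\in Z\setminus\mathfrak p$. Then $f'\in K\setminus P$, so $f'$ is a scalar. Thus $K\cap Z$ has transcendence degree at most one. This is impossible for the kernel of an LND on the four-dimensional domain $Z$.

**Case 3: GK dimension two.** By [ASt], $S/P$ agrees in large degree with the twisted homogeneous coordinate ring of a projective curve. So $P$ annihilates infinitely many point modules of $B$, and its image in $B$ is zero. Both $S/P$ and $B$ are domains of GK dimension two. Hence $S/P=B$.

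Suppose $|\sigma|=\infty$. Choose a basis $g,g'$ of $\Bbbk g_1+\Bbbk g_2$ whose leading forms are linearly independent. These forms are central in $\operatorname{gr}S$. They are algebraically independent, because binary forms factor into linear ones.

The elements of $\operatorname{gr}S$ of bidegree $(n,\mu n)$, for $n\geq0$, span a copy of $B$. The quotient division ring of $B$ has center $\Bbbk$, so the map
$$B\otimes\Bbbk[\bar g,\bar g']\to\operatorname{gr}S$$
is injective. It is bijective by Hilbert series. Therefore $K\subseteq\Bbbk[\bar g,\bar g']$. Lemma 1.4(2) now gives $\dim S_n=O(n^2)$, a contradiction.

Suppose $|\sigma|<\infty$. Since $S$ and $S/P$ have the same PI degree, $S_{\mathfrak p}$ is Azumaya by the Artin–Procesi theorem. So the fraction field of $Z/\mathfrak p$ is the center of the quotient division ring of $B$. Its degree zero part contains $\Bbbk(E')$, where $E'=E/\langle\sigma\rangle$ is an elliptic curve.

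The map $\phi$ sends $Z$ to $Z$, and it is injective on each component of $Z/\mathfrak p$. It therefore embeds $\Bbbk(E')$ in the fraction field of $Z$. This gives a dominant rational map from $X=\operatorname{Spec}Z$ to $E'$.

To see that no such map exists, we may take $\Bbbk=\mathbb C$. The cone $X$ is contractible, and it has rational singularities by [SZ, SVdB]. For a resolution $\pi\colon\widetilde X\to X$, the exponential sequence gives
$$R^1\pi_*\mathbb Z\subseteq R^1\pi_*\mathcal O=0.$$
Hence $H^1(\widetilde X,\mathbb Z)=0$. A dominant rational map from $\widetilde X$ to $E'$ is a morphism, and it is injective on $H^1(-,\mathbb Q)$. This is the final contradiction. ∎

## 5. Applications

### 5.1. Automorphisms

Outside the exceptional list, Theorem 3.2 reduces the Automorphism Problem for three-dimensional PI algebras to finding the linear maps that preserve the relations. Inside the list, the automorphism group can be much larger than its tame subgroup.

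As in [CPWZ2], an automorphism of a skew polynomial ring is *tame* if it is a product of affine and elementary automorphisms. The construction below is modelled on Nagata's automorphism. See [GL] for a related example on quantum matrices.

**Proposition 5.1.** *Let $q$ have order $\ell\geq3$, and let $A$ have relations $yx=qxy$, $zy=qyz$ and $xz=qzx$. Then $A$ has an automorphism whose extension to $A[t_1,\dots,t_N]$, fixing each $t_i$, is not tame for any $N\geq0$.*

*Proof.* The element $y'=y+x^{\ell-1}z^{-1}$ commutes with $x$ and $z$ by the same rules as $y$. So $A[z^{-1}]$ has an LND $D$ with
$$Dz=Dy'=0,\qquad Dx=y'^{\,\ell-1}z^{2\ell-1}.$$
We have $Dx\in Az^\ell$, and hence $Dy=-D(x^{\ell-1})z^{-1}\in A$. Thus $\theta=\exp D$ is an automorphism of $A$. The element $\theta(x)=x+Dx$ involves the monomial $x^{(\ell-1)^2}z^\ell$.

Give $x,y,z,t_i$ the weights $0,\ell-1,1,0$. An elementary automorphism that moves one of $x,y,z$ adds to it a multiple of the $(\ell-1)$st power of the product of the other two.

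Let $H$ be the group generated by the elementary automorphisms and by the affine ones that are diagonal on $x,y,z$. These generators do not lower weights. So every element of $H$ sends $x$ to a scalar multiple of $x$ plus terms of weight at least $\ell(\ell-1)$.

An affine automorphism permutes the lines $\Bbbk x,\Bbbk y,\Bbbk z$, since they contain all noncentral normal elements of degree at most one. So it normalizes $H$. A tame automorphism therefore sends $x$ either to an element of the form just described, or to a sum of terms of positive weight. Since $\theta(x)$ involves both $x$ and a monomial of weight $\ell<\ell(\ell-1)$, the automorphism $\theta$ is not tame. ∎

### 5.2. Cancellation

**Theorem 5.2.** *Let $A$ be a connected graded prime algebra whose center $Z$ has GK dimension at most one. Then $A$ is cancellative.*

*Proof.* Suppose $A[t]=B[s]$, and let $Z'$ be the center of $B$. Then $Z[t]=Z'[s]$. If $Z=Z'$, then $s=ct+f$ with $c\in\Bbbk^\times$ and $f\in Z$. In that case $B\cong A[t]/(s)\cong A$.

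Suppose $Z\neq Z'$. By [AEH, Theorem 3.3], we have $Z=\Bbbk[z]$ and $Z'=\Bbbk[z']$, and we may take $z$ homogeneous. The LND $\partial=\partial/\partial s$ does not kill $z$. Otherwise $Z\subseteq Z'$, and equality would follow because $Z$ is algebraically closed in $Z[t]$.

Hence $\partial z=h(z,t)$ is not divisible by $z$. Choose $c\in\Bbbk$ with $h(0,c)\neq0$. Composing $\partial|_A$ with evaluation at $t=c$ gives a derivation of $A$. Its component of degree $-\deg z$ is an LND that sends the central element $z$ to a nonzero scalar.

It follows that $A=C[z]$, where $C$ is the kernel of this LND. Then
$$A[t]=C\otimes\Bbbk[z,t]=C\otimes\Bbbk[z',s],$$
and so $B\cong A[t]/(s)\cong C[z']\cong A$. ∎

**Corollary 5.3.** *A three-dimensional AS regular algebra that is not exceptional is cancellative.*

*Proof.* In the PI case, combine Theorem 3.2 with Lemma 1.3. The non-PI case is [TVZ, Theorem 0.2]. It also follows from Theorem 5.2, since the center then has GK dimension at most one [SmZ]. ∎

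**Question 5.4.** Is every noncommutative exceptional algebra cancellative?
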